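# A short dual proof of the sample complexity of projection robust optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Zheng, Chen, Cuturi and Jordan bounded the Wasserstein distance between the $k$-dimensional projections of a measure and those of its empirical measure. Their main theorem averages over projections. Two companion theorems treat the worst projection under a Bernstein or a Poincaré condition. We prove all three from textbook facts and one elementary lemma, which inserts a function with few degrees of freedom between two Kantorovich potentials. The proof also gives a stronger result: the worst projection obeys the same bound as the average one, with no tail condition beyond a moment and no term involving the ambient dimension.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^d$, and let $\mu_n$ be the empirical measure of independent samples $X_1,\dots,X_n$ from $\mu$. Fix $1\le p\le q<\infty$ and $1\le k\le d$, and assume that $M_q=(\int|x|^q\,d\mu)^{1/q}<\infty$. The projection robust Wasserstein distance and its integral version are
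$$
\mathrm{PRW}=\sup_A W_p(A_\#\mu,A_\#\mu_n),\qquad
\mathrm{IPRW}=\Big(\int W_p^p(A_\#\mu,A_\#\mu_n)\,d\sigma(A)\Big)^{1/p}.
$$
Here $A$ ranges over the $k\times d$ matrices with orthonormal rows, and $\sigma$ is the uniform law on them. Put
$$
\alpha=\min\Big\{\frac12,\ \frac pk,\ 1-\frac pq\Big\},\qquad r_n=n^{-\alpha}(1+\log n)^{\zeta},
$$
where $\zeta+1$ is the number of the three entries that attain the minimum.

The main theorem of Lin et al. [14, Theorem 3.4] is
$$
\mathbb E\,\mathrm{IPRW}\lesssim r_n^{1/p}. \tag{1}
$$
Its companions [14, Theorems 3.5 and 3.6] are
$$
\mathbb E\,\mathrm{PRW}\lesssim r_n^{1/p}+n^{-\theta}\sqrt{dk\log n}+n^{-1/p}\,dk\log n. \tag{2}
$$
Here $\theta=1/p-1/2$ if the projections of $\mu$ satisfy a uniform Bernstein tail condition, and $\theta=1/\max(2,p)$ if they satisfy a uniform Poincaré inequality. The constants depend on $p,q,M_q$ and, in (2), on the tail parameters.

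The statements printed in [14] omit a logarithm in one boundary case. Section 5 shows that the printed form of (1) is false in that case.

We prove the following.

**Theorem 1.** *There is a constant $C_{p,q}$, depending only on $p$ and $q$, such that for all $n\ge1$,*
$$
\mathbb E\sup_{A\in\mathbb R^{k\times d},\ \|A\|_{\rm op}\le1}W_p^p(A_\#\mu,A_\#\mu_n)\le C_{p,q}\,M_q^p\,r_n .
$$

By Jensen's inequality,
$$
\mathbb E\,\mathrm{IPRW}\le\mathbb E\,\mathrm{PRW}\le C_{p,q}^{1/p}M_q\,r_n^{1/p}.
$$
This gives (1). It also gives (2) without its last two terms and without either tail condition.

### Previous results and proofs

In [14], the bound (1) is obtained by applying Lei's theorem [13, Theorem 3.1] to each projection. That theorem is the case $d=k$, and it contains all the difficulty. It builds on [7, 4, 6, 9, 20], and Fournier [8] gives a version with explicit constants. The proof constructs a coupling along nested partitions of a ball. It then combines such couplings for the conditional laws on dyadic shells and estimates a double series. This is the simplest previous route to (1) that I know.

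For (2), following Niles-Weed and Rigollet [17], the proof in [14] adds three ingredients: a net of the Stiefel manifold, a Lipschitz estimate in $A$, and a separate concentration theorem for each tail condition.

Dual proofs are well known for $p=1$; see [7], [12] and [5, §2.3]. For larger $p$, chaining over the potentials themselves gives $n^{-\min(p,2)/k}$ for the transport cost when $k$ is large [15]. This misses the required rate when $p>2$.

For the worst projection, Boedihardjo [3] proved bounds free of $d$ when $p=1$, using Talagrand's majorizing measure theorem. He deduced the case $k=1$, $p>1$ for boundedly supported $\mu$. For $k=1$ and $q>2p$, Han, Rush and Wiesel [10] proved
$$
\mathbb E\,\mathrm{PRW}^p\lesssim(\log(2n+1))^{p/q+1/2}\sqrt{d/n}.
$$
In that setting Theorem 1 gives $n^{-1/2}$.

Bounds whose constants involve only one-dimensional marginals or concentration parameters of $\mu$, as in [1, 16, 17], are of a different kind. They can be better when $M_q$ grows with $d$, and we do not claim to recover them.

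### What is new

The new step is Lemma 2. Instead of approximating the two potentials, we find a simple function lying *between* them. This works for every $p$ and uses no regularity theory for the potentials.

- Sections 2 and 3 prove (1), including Lei's theorem, from Kantorovich duality and the variance of a binomial. They need no multiscale coupling and no conditional laws.
- Section 4 changes one estimate to obtain Theorem 1. A single Gaussian comparison replaces the net of projections and both concentration theorems.

To my knowledge Theorem 1 is itself new for $p>1$, apart from the case of $k=1$ and bounded support.

Several ingredients are borrowed. The multiscale covers and the shells come from the works cited above. Separating the projection from the test function in a Gaussian increment is the idea of [3]. Our comparison process combines the usual Gaussian vector contraction (see [2]) with the classical device of independent Gaussians at each scale. The maximum of cones in Section 4 is McShane's extension formula.

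We write $\lesssim_p$ and $\lesssim_{p,q}$ for inequalities up to a constant depending only on the subscripts.

## 2. The sandwich lemma

Let $D$ be the closed unit ball of $\mathbb R^k$. Call a pair $(f,g)$ of continuous functions on $D$ *admissible* if
$$
f(x)-g(y)\le|x-y|^p\quad(x,y\in D),\qquad f\le2^p,\qquad g\ge-2^p .
$$
Set
$$
a_j=2^{(4-j)p},\qquad K=2^{p+1},\qquad L=p\,2^{p-1}.
$$

Let $N_0=\{0\}$. For $j\ge1$, the usual volume bound [18, Corollary 4.2.13] gives a $2^{2-j}$-net $N_j$ of $D$ with at most $(1+2^{j-1})^k\le2^{jk}$ points. Let $\mathcal B_j$ consist of the sets $\{y\in D:|y-z|\le2^{3-j}\}$ with $z\in N_j$. Then $\mathcal B_0=\{D\}$, and:

- $\mathcal B_j$ covers $D$ by at most $2^{jk}$ sets, each with $(\operatorname{diam}B)^p\le a_j$.
- By the triangle inequality, each $B\in\mathcal B_j$ with $j\ge1$ lies in some $B^+\in\mathcal B_{j-1}$. We fix one such set and call it the parent of $B$.

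Sets on different levels are regarded as different nodes of this tree.

Fix a depth $J\ge0$. A *code* is a list $h=(h_1,\dots,h_J)$ of maps $h_j:\mathcal B_j\to\mathbb Z\cap[0,K]$. It assigns heights to the nodes: the root has height $-a_0$, and
$$
c_h(B)=c_h(B^+)+a_jh_j(B)\qquad(B\in\mathcal B_j,\ 1\le j\le J).
$$

**Lemma 2.** *For every admissible $(f,g)$ there is a code $h$ such that, for all $0\le j\le J$, $B\in\mathcal B_j$ and $y\in D$,*
$$
c_h(B)\ge\sup_Bf-2a_j
\qquad\text{and}\qquad
c_h(B)-L\operatorname{dist}(y,B)\le g(y). \tag{3}
$$

*Proof.* Both inequalities hold at the root, because $a_0\ge2^p$. Going down the tree, let $h_j(B)$ be the least nonnegative integer for which the first inequality holds. Since
$$
c_h(B^+)\ge\sup_Bf-2a_{j-1}=\sup_Bf-Ka_j,
$$
we have $h_j(B)\le\lceil K-2\rceil\le K$.

If $h_j(B)=0$, the second inequality is inherited from $B^+\supseteq B$. Otherwise, minimality gives $c_h(B)<f(x)-a_j$ for some $x\in B$. The function $|x-\cdot|^p$ is $L$-Lipschitz on $D$ and at most $a_j$ on $B$. Therefore
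$$
g(y)\ge f(x)-|x-y|^p\ge f(x)-a_j-L\operatorname{dist}(y,B)\ge c_h(B)-L\operatorname{dist}(y,B).\qquad\blacksquare
$$

## 3. The rate

Let $\mathcal A$ be a nonempty set of $k\times d$ matrices of operator norm at most $1$. For a Borel subset $S$ of the unit ball of $\mathbb R^d$, define
$$
\Delta(S)=\sup_{A\in\mathcal A}\ \sup_{(f,g)\text{ admissible}}
\Big\{\int_Sf(Ax)\,d\mu(x)-\int_Sg(Ax)\,d\mu_n(x)\Big\}.
$$
Taking $f=g=0$ shows that $\Delta(S)\ge0$. All our random suprema can be restricted to countable dense sets, so they are measurable.

**Lemma 3.** *If $\mu(S)\le w$, then for every $J\ge0$,*
$$
\mathbb E\,\Delta(S)\lesssim_p 2^{-Jp}w+\sqrt{\frac wn}\ \sum_{j=1}^J2^{j(k/2-p)} .
$$

For (1) it is enough to treat a single matrix. The general case is proved in Section 4.

*Proof when $\mathcal A=\{A\}$.* For $y\in D$, let $B_J(y)$ be the first member of $\mathcal B_J$, in some fixed order, that contains $y$. Let $B_j(y)$ be its ancestor on level $j$. Given $(f,g)$, take $h$ from Lemma 2. The step function
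$$
s(y)=c_h(B_J(y))=-a_0+\sum_{j=1}^Ja_jh_j(B_j(y))
$$
satisfies $f-2a_J\le s\le g$. For each $j$, the sets $S_{j,B}=\{x\in S:B_j(Ax)=B\}$ partition $S$. Hence
$$
\Delta(S)\le2a_Jw+a_0(\mu_n-\mu)(S)+K\sum_{j=1}^Ja_j\sum_{B\in\mathcal B_j}|(\mu-\mu_n)(S_{j,B})| .
$$
The second term has mean zero. For any Borel set $T$ we have $\mathbb E|(\mu-\mu_n)(T)|\le\sqrt{\mu(T)/n}$. By Cauchy–Schwarz, the inner sum therefore has mean at most $\sqrt{2^{jk}w/n}$. $\blacksquare$

We now show that Lemma 3, for a given $\mathcal A$, implies
$$
\mathbb E\sup_{A\in\mathcal A}W_p^p(A_\#\mu,A_\#\mu_n)\lesssim_{p,q}M_q^p\,r_n. \tag{4}
$$
The case $M_q=0$ is trivial, so by scaling we may assume $M_q=1$. If $q=p$, then $r_n=1$, and (4) follows from $|x-y|^p\le2^p|x|^p+2^p|y|^p$. Assume $q>p$, and put
$$
\tau=1-\frac pq>0,\qquad\beta=\min\Big\{\frac12,\frac pk\Big\},\qquad\kappa=\mathbf 1_{\{k=2p\}}.
$$

**Choosing the depth.** Let $t=nw$. If $t<1$, take $J=0$. Otherwise take $J=\lfloor(\log_2t)/k\rfloor$, so that $2^{-Jp}\le2^pt^{-p/k}$. The geometric sum in Lemma 3 is then $O(1)$ if $k<2p$, equal to $J$ if $k=2p$, and $O(t^{1/2-p/k})$ if $k>2p$. Thus
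$$
\mathbb E\,\Delta(S)\lesssim_p w\,\rho(nw),\qquad
\rho(t)=\begin{cases}1,&t<1,\\ t^{-\beta}(1+\log t)^\kappa,&t\ge1.\end{cases} \tag{5}
$$
The constant does not depend on the integer $k$, because the nonzero values of $|k/2-p|$ are bounded below in terms of $p$.

**Splitting into shells.** Kantorovich duality [19, Theorem 5.10] states that
$$
W_p^p(\nu,\nu')=\sup\Big\{\int f\,d\nu-\int g\,d\nu'\Big\},
$$
where the supremum is over bounded continuous $f,g$ on $\mathbb R^k$ with $f(x)-g(y)\le|x-y|^p$. Any such pair satisfies
$$
\sup_x\big(f(x)-2^p|x|^p\big)\le\inf_y\big(g(y)+2^p|y|^p\big).
$$
After subtracting a common constant from $f$ and $g$, we may therefore assume $f\le2^p|\cdot|^p$ and $g\ge-2^p|\cdot|^p$. Then $(R^{-p}f(R\,\cdot),R^{-p}g(R\,\cdot))$ is admissible for every $R>0$.

Partition $\mathbb R^d$ into $S_0=\{|x|<2\}$ and $S_l=\{2^l\le|x|<2^{l+1}\}$ for $l\ge1$. Splitting the integrals of $f(Ax)$ and $g(Ax)$ over these sets gives
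$$
\sup_{A\in\mathcal A}W_p^p(A_\#\mu,A_\#\mu_n)\le\sum_{l\ge0}2^{(l+1)p}\Delta_l .
$$
Here $\Delta_l$ is $\Delta(2^{-l-1}S_l)$, computed for the rescaled samples $2^{-l-1}X_i$ and their law. By Markov's inequality, $\mu(S_l)\le2^{-lq}$. So with $t_l=n2^{-lq}$, the bound (5) gives
$$
\mathbb E\sup_{A\in\mathcal A}W_p^p(A_\#\mu,A_\#\mu_n)
\lesssim_p\sum_{l\ge0}2^{-l(q-p)}\rho(t_l)=n^{-\tau}\sum_{l\ge0}t_l^\tau\rho(t_l).
$$

**Summing.** The $t_l$ form a geometric progression decreasing from $n$. The terms with $t_l<1$ contribute $O(1)$ to the last sum. The others contribute
$$
\sum_{l:\,t_l\ge1}t_l^{\tau-\beta}(1+\log t_l)^\kappa\lesssim_{p,q}
\begin{cases}
1,&\tau<\beta,\\
(1+\log n)^{\kappa+1},&\tau=\beta,\\
n^{\tau-\beta}(1+\log n)^\kappa,&\tau>\beta.
\end{cases}
$$
The constant is again independent of $k$. Indeed, the possible values of $\beta$ accumulate only at $0$, so the nonzero values of $|\tau-\beta|$ are bounded below in terms of $p$ and $q$. In each of the three cases the right side equals $n^\tau r_n$. This proves (4).

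Apply (4) with $\mathcal A=\{A\}$, integrate against $d\sigma(A)$, and use Tonelli's theorem and Jensen's inequality. **This completes the proof of (1).**

## 4. All projections at once

To obtain Theorem 1 from (4), it remains to prove Lemma 3 for general $\mathcal A$. We use three textbook facts. Below, $\gamma_1,\gamma_2,\dots$ are independent standard Gaussians, independent of the sample.

- **Symmetrization** [11, §7.1]. For a countable, uniformly bounded class of measurable functions $\varphi$,
$$
\mathbb E\sup_\varphi\int\varphi\,d(\mu-\mu_n)\le\frac{\sqrt{2\pi}}n\,\mathbb E\sup_\varphi\sum_{i=1}^n\gamma_i\varphi(X_i).
$$
- **Sudakov–Fernique** [18, Theorem 7.2.11]. If centered Gaussian processes on a countable set satisfy $\mathbb E(Z_u-Z_v)^2\le\mathbb E(Y_u-Y_v)^2$ for all $u,v$, then $\mathbb E\sup Z\le\mathbb E\sup Y$.
- **Gaussian maxima.** $\mathbb E\max_{i\le N}\gamma_i\le\sqrt{2\log N}$.

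*Proof of Lemma 3.* Replace the step function by a maximum of cones:
$$
H_h(y)=\max_{B\in\mathcal B_J}\big(c_h(B)-L\operatorname{dist}(y,B)\big),\qquad y\in D.
$$
By (3), every admissible pair has a code $h$ with $f-2a_J\le H_h\le g$. Therefore
$$
\Delta(S)\le2a_Jw+\sup_{A,h}\int_SH_h(Ax)\,d(\mu-\mu_n)(x). \tag{6}
$$
If $J=0$, then $H_h=-a_0$ and the last term has mean zero, which proves the lemma. Assume $J\ge1$.

Each $H_h$ is $L$-Lipschitz. If two codes $h,h'$ first differ on level $j$, then $|H_h-H_{h'}|\le K\sum_{i\ge j}a_i\le2Ka_j$. Hence
$$
\big(H_h(y)-H_{h'}(y')\big)^2\le2L^2|y-y'|^2+8K^2\sum_{j=1}^Ja_j^2\,\mathbf 1_{\{h_j\ne h_j'\}}. \tag{7}
$$

Condition on the sample, and let $x_1,\dots,x_m$ be the sample points in $S$, listed with multiplicity. Define
$$
Z_{A,h}=\sum_{i=1}^m\gamma_iH_h(Ax_i),\qquad
Y_{A,h}=\sqrt2\,L\sum_{i=1}^m\langle G_i,Ax_i\rangle+2K\sqrt m\sum_{j=1}^Ja_j\,\xi_{j,h_j}.
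$$
The $G_i$ are standard Gaussian vectors in $\mathbb R^k$. There is one standard Gaussian $\xi_{j,u}$ for each level $j$ and each map $u:\mathcal B_j\to\mathbb Z\cap[0,K]$. All of these are independent.

Summing (7) over $i$, with $y=Ax_i$ and $y'=A'x_i$, gives exactly
$$
\mathbb E(Z_{A,h}-Z_{A',h'})^2\le\mathbb E(Y_{A,h}-Y_{A',h'})^2 .
$$
So $\mathbb E\sup Z\le\mathbb E\sup Y$, and we can maximize each part of $Y$ separately.

The rows of $A$ and the points $x_i$ have norm at most $1$. Thus
$$
\mathbb E\sup_A\sum_{i=1}^m\langle G_i,Ax_i\rangle\le\sum_{r=1}^k\mathbb E\Big|\sum_{i=1}^mG_{ir}x_i\Big|\le k\sqrt m .
$$
There are at most $(K+1)^{2^{jk}}$ maps $u$ on level $j$, so $\mathbb E\max_u\xi_{j,u}\lesssim_p2^{jk/2}$. Since $k\le2\cdot2^{k/2}$, the term $k\sqrt m$ is absorbed by level $j=1$. We obtain
$$
\mathbb E\big[\sup Z\mid X_1,\dots,X_n\big]\lesssim_p\sqrt m\,\sum_{j=1}^J2^{j(k/2-p)} .
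$$
Finally, apply symmetrization in (6) to the functions $\mathbf 1_S(x)H_h(Ax)$, and use $\mathbb E\sqrt m\le\sqrt{nw}$. This proves Lemma 3, and with it Theorem 1. $\blacksquare$

## 5. The statements as printed

This section is not part of the proof. It records three differences between (1)–(2) and the text of [14].

**Constants.** The notation of [14] displays only the dependence on $p$ and $q$. Scaling shows that the constant must also depend on the size of $\mu$. The proofs of all three theorems there bound the moments of the projections by those of $\mu$ and absorb $M_q$ into the constant. Theorem 1 makes this factor explicit.

**The value $n=1$.** We write $1+\log n$ in place of $\log n$ so that the bound does not vanish at $n=1$. For $n\ge2$ this changes only the constant.

**One boundary case.** The logarithmic exponent printed in [14] is at least our $\zeta$, except when $k<2p=q$, where it is printed as $0$. In Lei's theorem the relevant condition reads $q=\frac{kp}{k-p}\wedge2p$, and the "$\wedge\,2p$" is missing in [14]. Our $\zeta$ agrees with Lei's. The next proposition shows that the printed form of (1) fails for every such $p$ and $k$, even if the constant may depend on $\mu$. For $p=1$ this phenomenon is classical.

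**Proposition 4.** *For every $p\ge1$ and $d=k\ge1$ there is a measure $\mu$ with $M_{2p}<\infty$ and $n^{1/(2p)}\,\mathbb E\,\mathrm{IPRW}\to\infty$.*

*Proof.* Since $d=k$, we have $\mathrm{IPRW}=W_p(\mu,\mu_n)$. Put mass $w_l=4^{-lp}l^{-2}$ at $2^le_1$ for $l\ge1$, and the remaining mass at $0$. Then $M_{2p}^{2p}=\sum_ll^{-2}<\infty$.

Distinct atoms $x,y$ satisfy $|x-y|^p\ge2^{-p-1}(|x|^p+|y|^p)$. Any coupling moves mass at least $|\mu_n\{x\}-\mu\{x\}|$ into or out of the atom $x$. So for every $N$,
$$
\sqrt n\,W_p^p(\mu,\mu_n)\ge2^{-p-1}\sum_{l=1}^Nb_l|z_{l,n}|,
$$
where
$$
b_l=2^{lp}\sqrt{w_l(1-w_l)}\ge\frac1{2l},\qquad
z_{l,n}=\frac{\sqrt n\,(\mu_n\{2^le_1\}-w_l)}{\sqrt{w_l(1-w_l)}}.
$$
Let $b=\sum_{l\le N}b_l$. By concavity,
$$
\Big(\sum_{l\le N}b_l|z_{l,n}|\Big)^{1/p}\ge b^{1/p}\sum_{l\le N}\frac{b_l}b\,|z_{l,n}|^{1/p}.
$$
Each $z_{l,n}$ converges in law to a standard Gaussian. Hence
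$$
\liminf_{n\to\infty}n^{1/(2p)}\,\mathbb EW_p(\mu,\mu_n)\ge\tfrac14\,b^{1/p}\,\mathbb E|\gamma_1|^{1/p}.
$$
The right side tends to infinity with $N$. $\blacksquare$

Under either tail condition in (2), all moments of $\mu$ are finite. When $k<2p=q$, we may therefore apply Theorem 1 with $2p+1$ in place of $q$, which gives $\mathbb E\,\mathrm{PRW}\lesssim_pM_{2p+1}\,n^{-1/(2p)}$. So the printed, logarithm-free form of (2) also follows in this boundary case, with $M_{2p+1}$ in the constant.
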